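\documentclass[10pt,reqno]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Def}[Thm]{Definition}
\newtheorem*{MThm}{Main Theorem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\til}{\widetilde}
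\newcommand{\eu}[1]{\langle #1\rangle}

\begin{document}
\title{Positive representations of split real quantum groups of type $A$\\ from paths on a cylinder}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Frenkel and Ip on positive representations of the modular double $\bU_{\fq\til\fq}(\fsl(n,\R))$. The generators are written as sums over paths on an $n\times n$ cylindrical grid, and one telescoping sum yields the quantum group relations and the embedding into quantum tori. Irreducibility follows because a bounded operator commuting with the generators is unitarily equivalent to one commuting with their leading terms. We also construct an invariant domain on which the generators of both halves of the modular double are essentially self-adjoint.
\end{abstract}

\tableofcontents

\section{Introduction}

The quantum group of Drinfeld \cite{D} and Jimbo \cite{J} has a split real form when $|q|=1$. For $\fsl(2,\R)$, Ponsot and Teschner \cite{PT} studied representations in which the generators act by positive operators, and which extend to Faddeev's modular double \cite{Fa}. Frenkel and Ip \cite{FI} generalized these representations to $\fsl(n,\R)$. The purpose of this paper is to prove their theorem more simply.

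Let $n=r+1\ge2$, $N=n(n-1)/2$, $\bi=\sqrt{-1}$, and
\begin{equation}
q=e^{\pi\bi b^2},\qquad \til q=e^{\pi\bi b^{-2}},\qquad \fq=q^2,\qquad \til\fq=\til q^{\,2},\qquad [A,B]_\fq=AB-\fq^{-1}BA,
\end{equation}
where $b>0$ and $b^2$ is irrational. The statement to be proved is symmetric under $b\leftrightarrow b^{-1}$, so we assume $b<1$. For $i,j\in\Z/n\Z$ put
\begin{equation}
\eu{i,j}=\delta_{ij}-\delta_{i,j+1}.
\end{equation}
For $1\le i,j\le r$ the numbers $a_{ij}=\eu{i,j}+\eu{j,i}$ form the Cartan matrix. The modified quantum group $\bU_\fq$ is obtained in \cite{FI} from $\cU_q(\fsl(n))$ by the substitution
\begin{equation}\label{subst}
\bE_i=q^iE_iK_i^i,\qquad \bF_i=q^{i-1}F_iK_i^{1-i},\qquad \bK_i=K_i^2\qquad(1\le i\le r).
\end{equation}
Moving the $K_i$ to the right turns the Drinfeld--Jimbo relations into the following defining relations of $\bU_\fq$, in which $Y$ stands for $\bE$ or $\bF$:
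\begin{gather}
\bK_i\bK_j=\bK_j\bK_i,\qquad \bK_i\bE_j=\fq^{a_{ij}}\bE_j\bK_i,\qquad \bK_i\bF_j=\fq^{-a_{ij}}\bF_j\bK_i,\label{RK}\\
\bE_i\bF_j-\fq^{-\eu{i,j}}\bF_j\bE_i=\delta_{ij}\frac{1-\bK_i}{1-\fq},\label{REF}\\
[Y_i,[Y_{i+1},Y_i]_\fq]=0=[Y_{i+1},[Y_{i+1},Y_i]_\fq],\qquad [Y_i,Y_j]=0\quad(|i-j|>1).\label{RS}
\end{gather}
The modified modular double is $\bU_{\fq\til\fq}(\fsl(n,\R))=\bU_\fq\otimes\bU_{\til\fq}$, and the generators of the second factor carry tildes. Set $\be_i=2\sin(\pi b^2)\bE_i$ and $\bff_i=2\sin(\pi b^2)\bF_i$, and define $\til\be_i,\til\bff_i$ in the same way using $b^{-1}$. A representation is called positive if
\begin{itemize}
\item[(i)] $\be_i,\bff_i,\bK_i^{\pm1}$ and $\til\be_i,\til\bff_i,\til\bK_i^{\pm1}$ act by positive essentially self-adjoint operators;
\item[(ii)] their closures satisfy the transcendental relations $\be_i^{1/b^2}=\til\be_i$, $\bff_i^{1/b^2}=\til\bff_i$, $\bK_i^{1/b^2}=\til\bK_i$.
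\end{itemize}
We identify the cone $P_\R^+$ with the set of $\lambda\in\R^n$ such that $\lambda_1\ge\dots\ge\lambda_n$ and $\sum\lambda_k=0$. Let $\T^N_{\fq\til\fq}$ be the algebra of Laurent polynomials in $2N$ mutually commuting Weyl pairs, $N$ with parameter $\fq$ and $N$ with parameter $\til\fq$. Its coefficients are Laurent polynomials in the $2r$ quantities $e^{2\pi b^{\pm1}\lambda_k}$, $k\le r$, regarded as indeterminates.

\begin{MThm}
For every $\lambda\in P_\R^+$ there is a representation of $\bU_{\fq\til\fq}(\fsl(n,\R))$ on a dense subspace of $L^2(\R^N)$ with the properties {\rm(i)} and {\rm(ii)}. It is irreducible: a bounded operator commuting with the spectral projections of all $\be_i,\bff_i,\bK_i$ is a scalar. These representations all come from a single embedding
\begin{equation}
\bU_{\fq\til\fq}(\fsl(n,\R))\hookrightarrow\T^N_{\fq\til\fq}.
\end{equation}
\end{MThm}

This is the Main Theorem of \cite{FI}, with two points of its wording settled as follows. First, the 2011 version of \cite{FI} prints $[\bF_i,\bF_{i+1}]_\fq$ in the Serre relations, and its Section 4.1 lets $\bE_i$ commute with $\bF_j$ for all $i\ne j$. These are misprints. Indeed, \eqref{subst} gives $\bE_2\bF_1=\fq\bF_1\bE_2$, and it gives the root vector $[\bF_2,\bF_1]_\fq=(F_2F_1-q^{-1}F_1F_2)K_2^{-1}$, whereas the opposite order produces $F_1F_2-q^{-3}F_2F_1$. Second, $\lambda$ has to remain variable in the embedding. Tori with complex coefficients have Gelfand--Kirillov dimension $4N$, while the modular double has dimension $4N+2r$. As in \cite{FI}, the theorem is an existence statement. We do not need, and do not prove, that distinct $\lambda$ give inequivalent representations, or that our operators are unitarily equivalent to those written in \cite{FI}.

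The original proof quantizes the Mellin transform of a classical action, checks the relations case by case on diagrams, and argues for irreducibility by a formal classical limit. Ip \cite{Ip1} treated all simply-laced types using changes of reduced words. Schrader and Shapiro \cite{SS} obtained the embedding from a cluster chart for the punctured disk, and proved injectivity by leading terms. Sums of $q$-commuting positive operators were analyzed by De Commer, Schrader, Shapiro and Voigt \cite{DSSV}. The closest work to ours is the recent paper of Ip and Tan \cite{IT}, which gives a complete proof of irreducibility in the above sense. They mutate to a special seed, control the domains of the generators along the mutations, recover the cluster variables of two triangles one at a time, and show that these are affiliated with the von Neumann algebra of the representation.

Our proof uses no classical action, reduced words or mutations. It rests on two simplifications. We replace the triangular arrays of variables by a square array that is periodic in one direction, so that all commutation exponents come from one telescoping sum (Lemma \ref{path}). And we do not recover the Weyl operators from the generators. Instead we replace the generators by their leading terms, at the price of conjugating the commutant by a unitary operator (Lemma \ref{degen}). Apart from textbook operator theory, we quote only the spanning half of the PBW theorem and the basic properties of Faddeev's quantum dilogarithm.

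Several ingredients are borrowed. Our path sums are a version of the loop elementary symmetric functions of Lam and Pylyavskyy \cite{LP}, which were quantized in \cite{ILP}. They were suggested by Tarasov's factorization of monodromy matrices into cyclic $L$-operators \cite{Ta}; a periodic quiver for the minimal positive representations appears in \cite{Ip2}. The formula for $\be_i$ is an instance of Feigin's homomorphism \cite{Be}, and the injectivity argument follows \cite{SS}. Lemma \ref{chain}, apart from its last assertion, is known \cite{Wo,BT,Vo,DSSV}; we prove it in full. The domain in Section \ref{sec:core} is modelled on the Schwartz space of Fock and Goncharov \cite{FG}.

The paper is organized as follows. Section \ref{sec:alg} contains the algebra: the relations and the embedding. In Section \ref{sec:pos} we construct the positive self-adjoint operators and prove irreducibility. In Section \ref{sec:main} we show that one domain serves for all generators and conclude the proof. Section \ref{sec:future} mentions two open directions.

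\section{Tori realization of $\bU_\fq$}\label{sec:alg}

\subsection{Paths on a cylinder}

We call $i,j\in\Z/n\Z$ \emph{colors} and $k,l\in[n]=\{1,\dots,n\}$ \emph{levels}. The symbol $\one$ denotes the indicator of a condition.

\begin{Def}
Let $\Lambda$ be the lattice with generators $x_{ik}$ and the single relation $\sum_{i,k}x_{ik}=0$, equipped with the skew form
\begin{equation}\label{form}
\omega(x_{ik},x_{jl})=\one_{k\le l}\eu{i,j}-\one_{k\ge l}\eu{j,i}.
\end{equation}
The \emph{path} with initial color $j$ and set of levels $J=\{k_1<\dots<k_d\}$ is
\[
x_j(J)=x_{j,k_1}+x_{j+1,k_2}+\dots+x_{j+d-1,k_d}.
\]
\end{Def}

The elements $c_k=\sum_ix_{ik}$ pair trivially with everything, so $\omega$ is well defined.

\begin{Lem}\label{path}
If $J$ has $d$ elements, of which $a$ are smaller than $k$, then
\begin{equation}\label{tele}
\omega(x_{ik},x_{j+1}(J))=\delta_{ij}-\delta_{i,j+d+1}+\one_{k\notin J}\,(\delta_{i,j+a+1}-\delta_{i,j+a}).
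\end{equation}
\end{Lem}
\begin{proof}
Put $a'=a+\one_{k\in J}$. The left side equals
\[
\sum_{s=a+1}^d\eu{i,j+s}-\sum_{s=1}^{a'}\eu{j+s,i}=(\delta_{i,j+a+1}-\delta_{i,j+d+1})-(\delta_{i,j+a'}-\delta_{ij}).\qedhere
\]
\end{proof}

From the paths that miss at most one level we form $\kappa_j=x_{j+1}([n])$, $h_j=\kappa_{j-1}-\kappa_j$ and
\begin{equation}\label{ydef}
y_{jl}=x_{j+1}([n]\setminus\{l\})-\kappa_j=\sum_{m>l}x_{j+m-1,m}-\sum_{m\ge l}x_{j+m,m}.
\end{equation}
Directly from the definitions,
\begin{equation}\label{sums}
x_{jn}+y_{jn}=0,\qquad x_{j1}+y_{j1}=h_j,\qquad x_{j+l,l}+y_{jl}=x_{j+l,l+1}+y_{j,l+1}\quad(l<n).
\end{equation}

\begin{Cor}\label{pairings}
We have
\begin{align}
\omega(x_{ik},\kappa_j)&=\eu{i,j}=-\omega(y_{ik},\kappa_j),\label{xk}\\
\omega(x_{ik},y_{jl})&=-\eu{i,j}+\delta_{kl}(\delta_{i,j+l}-\delta_{i,j+l-1}),\label{xy}\\
\omega(y_{ik},y_{jl})&=\omega(x_{il},x_{jk}).\label{yy}
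\end{align}
Moreover $\Lambda$ has a basis $u_1,p_1,\dots,u_N,p_N,c_1,\dots,c_r$ in which the only nonzero pairings are $\omega(u_s,p_s)=-\omega(p_s,u_s)=1$.
\end{Cor}
\begin{proof}
The cases $d=n$ and $d=n-1$ of \eqref{tele} give the first half of \eqref{xk}, and \eqref{xy}. If we forget the levels in \eqref{ydef}, then $y_{ik}$ becomes minus one generator of color $i$. This gives the second half of \eqref{xk}. The part of $y_{ik}$ on level $l$ is $\one_{l>k}\,x_{i+l-1,l}-\one_{l\ge k}\,x_{i+l,l}$, so \eqref{xy} gives
\[
\omega(y_{ik},y_{jl})=\eu{i,j}-\one_{l>k}\eu{i,j}-\one_{l\ge k}\eu{j,i},
\]
which is \eqref{yy}.

The $2N$ elements $x_{ik}$ with $i\ne0$ form a basis of a complement $\Lambda_0$ to the span of the $c_k$. By \eqref{xk} and \eqref{xy}, the functional $\omega(\cdot,y_{jl}+\kappa_j)$ is the difference of the coefficients of $x_{j+l,l}$ and $x_{j+l-1,l}$. These differences generate the dual lattice of $\Lambda_0$. Hence $\omega$ is unimodular on $\Lambda_0$, and so $\Lambda_0$ has a symplectic basis.
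\end{proof}

By \eqref{yy}, \emph{the $y_{ik}$ pair with each other as the $x_{ik}$ do, with the order of the levels reversed}. We refer to this as the mirror symmetry.

\subsection{The quantum group relations}

Let $\T_\fq$ be the algebra with basis $X^v$, $v\in\Lambda$, and product $X^vX^{v'}=q^{\omega(v,v')}X^{v+v'}$. We abbreviate $X^{x_{ik}}$ to $X_{ik}$. By Corollary \ref{pairings}, $\T_\fq\otimes\T_{\til\fq}=\T^N_{\fq\til\fq}$, where $X^{c_k}$ and $\til X^{c_k}$ stand for $e^{2\pi b^{\pm1}\lambda_k}$. For $1\le i\le r$ define
\begin{equation}\label{gens}
\be_i=\sum_{k=1}^nX^{x_{ik}},\qquad \bff_i=\sum_{k=1}^nX^{y_{ik}},\qquad \bK_i=X^{h_i}.
\end{equation}
We first compute the root vectors $\be_{i,j}$, $1\le i\le j\le r$, given by $\be_{i,i}=\be_i$ and $\be_{i,j+1}=[\be_{j+1},\be_{i,j}]_\fq$. The $\bff_{i,j}$ are defined by the same recursion. For any color $i$ let
\[
P_{i,d}=\sum_{|J|=d}X^{x_i(J)}.
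\]

\begin{Lem}\label{roots}
With $d=j-i+1$, we have, up to nonzero scalars,
\begin{equation}
\be_{i,j}=P_{i,d},\qquad \bff_{i,j}=X^{-\kappa_j}P_{j+1,n-d}.
\end{equation}
Every path sum of length $1,\dots,n-1$ occurs exactly once in this list.
\end{Lem}
\begin{proof}
For $|J|=d\le n-2$, formula \eqref{tele} gives $\omega(x_{i+d,k},x_i(J))=-\one_{k\le\max J}$. The commutator $[X^v,X^{v'}]_\fq$ vanishes if $\omega(v,v')=-1$, and equals $(1-\fq^{-1})X^{v+v'}$ if $\omega(v,v')=0$. Hence $[\be_{i+d},P_{i,d}]_\fq=(1-\fq^{-1})P_{i,d+1}$.

By the mirror symmetry, $\bff_{i,j}$ is proportional to the sum of the monomials with exponents $y_{j,l_1}+y_{j-1,l_2}+\dots+y_{i,l_d}$, where $l_1<\dots<l_d$. Add these terms to $\kappa_j$ one after another. By \eqref{ydef}, the $s$-th term deletes level $l_s$ from the path and lowers all later colors by one. The result is $x_{j+1}([n]\setminus\{l_1,\dots,l_d\})$, whose pairing with $\kappa_j$ does not depend on the $l_s$. This proves the second formula.

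The $\be_{i,j}$ account for the proper cyclic intervals of colors that avoid $0$, and the $\bff_{i,j}$ for their complements.
\end{proof}

\begin{Thm}\label{embed}
The formulas \eqref{gens} define an injective homomorphism $\bU_\fq\to\T_\fq$.
\end{Thm}
\begin{proof}
By \eqref{xk}, $\omega(h_i,x_{jk})=a_{ij}=-\omega(h_i,y_{jk})$, and therefore $\omega(h_i,h_j)=0$ by \eqref{sums}. This gives \eqref{RK}.

By \eqref{xy},
\[
q^{\eu{i,j}}\be_i\bff_j-q^{-\eu{i,j}}\bff_j\be_i=(q-q^{-1})\sum_{l=1}^n(\delta_{i,j+l}-\delta_{i,j+l-1})X^{x_{il}+y_{jl}}.
\]
The sum has two terms. By \eqref{sums}, they cancel if $i\ne j$, and they give $1-\bK_i$ if $i=j$. Since $(2\sin\pi b^2)^2=-(q-q^{-1})^2$, this is \eqref{REF}.

By the mirror symmetry it suffices to check \eqref{RS} for the $\be_i$. Distant generators commute term by term. The commutator $[\be_{i+1},\be_i]_\fq$ is proportional to $P_{i,2}=\sum_{k<l}X_{ik}X_{i+1,l}$. Fix $l$, put $M=X_{i+1,l}$, and write $\be_i=A+B$ with $A=\sum_{k<l}X_{ik}$. Then
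\[
AB=\fq BA,\qquad AM=MA,\qquad BM=\fq MB,
\]
so $AM$ commutes with $A$ and with $B$. Summing over $l$ shows that $P_{i,2}$ commutes with $\be_i$. Next fix $k$, put $M=X_{ik}$, and write $\be_{i+1}=A+B$ with $B=\sum_{l>k}X_{i+1,l}$. Now $AB=\fq BA$, $MB=BM$ and $MA=\fq AM$, so $MB$ commutes with $A$ and with $B$. Thus $P_{i,2}$ commutes with $\be_{i+1}$.

It remains to prove injectivity. The PBW theorem \cite{Ya} states that the algebra defined by the quantum Serre relations of type $A_r$ is spanned by the ordered monomials in the root vectors $E_{i,i}=E_i$, $E_{i,j+1}=E_{j+1}E_{i,j}-q^{-1}E_{i,j}E_{j+1}$. Twisting the product by the bicharacter that rescales $E_iE_{i+1}$ by $q$ turns the Serre relations into \eqref{RS}, and these root vectors into ours. In view of \eqref{RK} and \eqref{REF}, $\bU_\fq$ is therefore spanned by the ordered monomials in the $\bff_{i,j}$, $\bK_i^{\pm1}$, $\be_{i,j}$.

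Choose a translation-invariant total order on $\Lambda$ refining the degree $\deg x_{ik}=n+1-2k$. Leading exponents add under multiplication, and that of $P_{i,d}$ is $x_i([d])$. Since $x_i([d])-x_i([d-1])=x_{i+d-1,d}$, the $n^2$ elements $x_i([d])$ generate $\Lambda$, subject only to $\sum_j\kappa_j=0$. So those with $d<n$ are independent modulo the span of the $\kappa_j$, and $h_1,\dots,h_r$ are independent elements of that span. By Lemma \ref{roots}, distinct ordered monomials have distinct leading exponents. Their images are therefore linearly independent.
\end{proof}

\section{Positive representations of $\bU_\fq$}\label{sec:pos}

\subsection{Weyl operators}

Fix $\lambda$ and let $\cH=L^2(\R^N)$. Let $v\mapsto\hat v$ be the linear map on $\Lambda\otimes\R$ that sends $u_s$ to the $s$-th coordinate, $p_s$ to $\frac1{2\pi\bi}\partial_s$, and $c_k$ to the scalar $\lambda_k$. The unitary operators $W(v)=e^{2\pi\bi\hat v}$ act irreducibly and satisfy
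\begin{equation}\label{weyl}
W(v)W(v')=e^{-\pi\bi\omega(v,v')}W(v+v'),\qquad W(v)\,\hat v'\,W(v)^*=\hat v'-\omega(v,v').
\end{equation}
Let $\cW$ be the space of $w\in\cH$ for which $v\mapsto W(v)w$ extends to an entire function. It is preserved by $W(v)$ for complex $v$, and the first formula in \eqref{weyl} continues to hold on it. Hence
\[
X^v\mapsto e^{2\pi b\hat v},\qquad \til X^v\mapsto e^{2\pi b^{-1}\hat v}
\]
defines actions of $\T_\fq$ and $\T_{\til\fq}$ on $\cW$. They commute, because $e^{2\pi\bi\omega(v,v')}=1$ on $\Lambda$. We write $a\mapsto a^*$ for the antilinear anti-involution fixing all $X^v$ and $\til X^v$; it gives the formal adjoint on $\cW$.

For $\psi\in\cH$ consider $\psi_\epsilon=\int\gamma_\epsilon(v)W(v)\psi\,dv$, where $\gamma_\epsilon$ is a Gaussian approximate identity on $\Lambda_0\otimes\R$. By \eqref{weyl}, $\psi_\epsilon\in\cW$, and $\psi_\epsilon\to\psi$ in the graph norm of every $e^{\hat v'}$ whose domain contains $\psi$. Consequently \emph{$\cW$ is a core for any finite sum of such exponentials}. Here and below, a sum of operators is taken on the intersection of their domains.

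\subsection{The transcendental relations}

Let $\varphi=1/\Phi_b$, where
\[
\Phi_b(z)=\exp\int_{\R+\bi0}\frac{e^{-2\bi zt}}{4\sinh(bt)\sinh(t/b)}\frac{dt}t
\]
is Faddeev's quantum dilogarithm, continued meromorphically. We use the following standard properties \cite{FKV,AK}:
\begin{itemize}
\item[(a)] $|\varphi|=1$ on $\R$;
\item[(b)] $\varphi$ has no poles in $\operatorname{Im}z\ge0$ and no zeros in $\operatorname{Im}z<(b+b^{-1})/2$;
\item[(c)] $\varphi(z+\bi\beta)=(1+e^{\pi\bi\beta^2}e^{2\pi\beta z})\varphi(z)$ for $\beta=b^{\pm1}$;
\item[(d)] uniformly in horizontal strips, $\varphi(z)\to1$ as $\operatorname{Re}z\to-\infty$, and $|e^{\pi\bi z^2}\varphi(z)|\to1$ as $\operatorname{Re}z\to+\infty$.
\end{itemize}
By (b) and (d), the ratio $|\varphi(s+\bi y)|/(1+e^{2\pi sy})$ is bounded for $0\le y\le b^{-1}$. Since $b<1$, it is also bounded away from zero for $0\le y\le b$.

Call $v_1,\dots,v_m\in\Lambda$ a \emph{chain} if $\omega(v_k,v_l)=1$ for all $k<l$, and call $\sum X^{v_k}$ its \emph{sum}. By \eqref{form} and \eqref{yy}, each of $\be_i,\bff_i,\bK_i^{\pm1}$ is the sum of a chain.

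\begin{Lem}\label{chain}
For every chain there is a unitary operator $U$ such that $\sigma=U^*\hat v_1U$ satisfies
\begin{equation}
e^{2\pi b\sigma}=\sum_ke^{2\pi b\hat v_k},\qquad e^{2\pi b^{-1}\sigma}\supset\sum_ke^{2\pi b^{-1}\hat v_k}.
\end{equation}
Moreover $W(tv_1)UW(tv_1)^*\to1$ strongly as $t\to+\infty$.
\end{Lem}
\begin{proof}
For $m=1$ take $U=1$. Otherwise let $\xi=\hat v_1$, and let $\eta$ be the self-adjoint operator obtained by induction for the chain $v_2,\dots,v_m$. Conjugation by $W(tv_1)$ multiplies $e^{2\pi b\eta}$ by $e^{-2\pi bt}$, so it sends $\eta$ to $\eta-t$. By the Stone--von Neumann theorem we may identify $\cH$ with a space of vector-valued $L^2$ functions of $s\in\R$, on which
\[
\xi=-\tfrac1{2\pi\bi}\partial_s,\qquad \eta=s+\xi=e^{\pi\bi s^2}\xi e^{-\pi\bi s^2}.
\]
Let $U$ be multiplication by $\varphi(s)$. Then $W(tv_1)UW(tv_1)^*=\varphi(s-t)\to1$ strongly.

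Let $\beta=b^{\pm1}$. By the Paley--Wiener theorem, the domain of $e^{2\pi\beta\xi}$ consists of the $f$ that extend holomorphically to $0<\operatorname{Im}z<\beta$ with bounded $L^2$ norms on horizontal lines, and $e^{2\pi\beta\xi}f(s)=f(s+\bi\beta)$. Since $|e^{-\pi\bi(s+\bi y)^2}|=e^{2\pi sy}$, the operator $e^{2\pi\beta\xi}+e^{2\pi\beta\eta}$ is defined on the holomorphic $f$ with
\[
\sup_{0<y<\beta}\big\|(1+e^{2\pi sy})f(s+\bi y)\big\|_{L^2}<\infty,
\]
and it sends $f$ to $(1+e^{\pi\bi\beta^2}e^{2\pi\beta s})f(s+\bi\beta)$. By (c) and the upper bound on $\varphi$, it is contained in $U^*e^{2\pi\beta\xi}U$. For $\beta=b$ the lower bound shows that the two domains coincide. The inductive hypothesis on $\eta$ completes the proof.
\end{proof}

\begin{Cor}\label{positive}
The sum $S$ of a chain is positive and essentially self-adjoint on $\cW$. If $S$ also denotes its closure, then $S^{1/b^2}$ agrees on $\cW$ with $\til S=\sum\til X^{v_k}$.
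\end{Cor}

\subsection{Irreducibility}

For a bounded operator $T$ let
\[
C(T)=\{a\in\T_\fq:\ (Taw,w')=(Tw,a^*w')\text{ for all }w,w'\in\cW\}.
\]
This is a subalgebra, since $\cW$ is invariant. By Corollary \ref{positive}, the sum $S$ of a chain lies in $C(T)$ if and only if $TS\subset ST$, that is, if and only if $T$ commutes with the spectral projections of $S$. In particular, $X^v\in C(T)$ if and only if $T$ commutes with all $W(tv)$, $t\in\R$. Hence
\begin{equation}\label{span}
\{v\in\Lambda:X^v\in C(T)\}\text{ is the set of lattice points of a real subspace containing all }c_k.
\end{equation}
For $v\in\Lambda$ and $a\in\T_\fq$, let $\operatorname{in}_v(a)$ be the sum of those terms of $a$ on whose exponents $\omega(v,\cdot)$ is smallest.

\begin{Lem}\label{degen}
Suppose that $C(T)$ contains the sum of a chain $v_1,\dots,v_m$. Then $T$ is unitarily equivalent to an operator $T'$ such that $\operatorname{in}_{v_1}(a)\in C(T')$ for all $a\in C(T)$.
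\end{Lem}
\begin{proof}
Take $U$ from Lemma \ref{chain}, and put $T'=UTU^*$ and $W_t=W(tv_1)$. As $T$ commutes with $U^*\hat v_1U$, the operator $T'$ commutes with $W_t$. Therefore
\[
T_t:=W_tTW_t^*=(W_tUW_t^*)^*\,T'\,(W_tUW_t^*)\longrightarrow T'\quad\text{weakly as }t\to+\infty.
\]
If $a=\sum a_vX^v$ lies in $C(T)$, then $W_taW_t^*=\sum a_ve^{-2\pi bt\,\omega(v_1,v)}X^v$ lies in $C(T_t)$. Divide by the largest exponential factor and let $t\to+\infty$ in the identity defining $C(T_t)$.
\end{proof}

\begin{Thm}\label{irred}
If $C(T)$ contains all $\be_i,\bff_i,\bK_i$, then $T$ is a scalar.
\end{Thm}
\begin{proof}
Let $P^k_{j,d}$ be the part of $P_{j,d}$ consisting of the paths whose levels are all at least $k$, with $P^k_{j,0}=1$. We prove the following for $k=1,\dots,n+1$.
\begin{quote}
$(*_k)$ After a unitary conjugation of $T$, the algebra $C(T)$ contains all $X_{jl}$ with $l<k$, and all $P^k_{j,d}$ with $j\ne k-1$.
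\end{quote}
The $\kappa_j$ lie in the real span of the $h_i$, so $X^{\pm\kappa_j}\in C(T)$ by \eqref{span}. Since $P_{j,n}=X^{\kappa_{j-1}}$, Lemma \ref{roots} gives $(*_1)$.

Assume $(*_k)$ with $k\le n$. For $1\le d\le n+1-k$, sort the paths according to whether they use level $k$:
\[
P^k_{j,d}=A_{j,d}+P^{k+1}_{j,d},\qquad A_{j,d}=(\text{a power of }q)\,X_{jk}P^{k+1}_{j+1,d-1}.
\]
By \eqref{form}, the functional $\omega(x_{ik},\cdot)$ takes the value $\mu=\sum_{s=0}^{d-1}\eu{i,j+s}$ on all exponents of $P^{k+1}_{j,d}$, and the value $\mu-\eu{j,i}$ on all exponents of $A_{j,d}$. Thus $\operatorname{in}_{x_{ik}}$ sends $P^k_{i,d}$ to $A_{i,d}$. It fixes $P^k_{j,d}$ for $j\ne i,i+1$, and it fixes every $A_{j,d}$ and every monomial.

Apply Lemma \ref{degen} to the chain sums $P^k_{i,1}=X_{ik}+\dots+X_{in}$ for $i=k-2,k-3,\dots,k-n$, in this order. At step $i$, the color $i+1$ is either the excluded color $k-1$ or has already been treated. So the step replaces $P^k_{i,d}$ by $A_{i,d}$ and leaves the other elements of our list unchanged. At the end, $C(T)$ contains $A_{j,d}$ for all $j\ne k-1$. Taking $d=1$ and using \eqref{span}, we get $X_{jk}^{\pm1}\in C(T)$ for every $j$. Dividing $A_{j,d}$ by $X_{jk}$ now gives $(*_{k+1})$.

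Finally, $(*_{n+1})$ says that a unitary conjugate of $T$ commutes with all $W(v)$. Hence $T$ is a scalar.
\end{proof}

\section{Main theorem}\label{sec:main}

\subsection{A common core}\label{sec:core}

We now have positive self-adjoint operators $S$ and $S^{1/b^2}$, where $S$ runs over the generators, and these satisfy all the relations on $\cW$. This already suffices if each generator is allowed its own domain. However, Lemma \ref{chain} does not say that $\cW$ is a core for $S^{1/b^2}$. To have a single domain we enlarge $\cW$.

Let $\T^N_{\fq\til\fq}$ act on the algebraic antidual $\cW'\supset\cH$ of $\cW$ by $(a\psi,w)=(\psi,a^*w)$, and put
\[
\cD=\{\psi\in\cH:\ \bU_\fq\psi\subset\cH\}\supset\cW.
\]

\begin{Prop}\label{core}
The space $\cD$ is invariant under $\bU_\fq\otimes\bU_{\til\fq}$. For $S=\be_i,\bff_i,\bK_i^{\pm1}$ it is a core for both $S$ and $S^{1/b^2}$, and the latter acts on it as $\til S$.
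\end{Prop}
\begin{proof}
Clearly $\bU_\fq\cD\subset\cD$. As $\cW$ is a core for $S$, the space $\cD$ lies in the domain of every power $S^m$, $m\ge1$, and hence in that of $S^{1/b^2}$. By Corollary \ref{positive}, $S^{1/b^2}$ acts on $\cD$ as $\til S$. Since $\til S$ commutes with $\bU_\fq$ on $\cW'$, it preserves $\cD$. The subspace $\cW$ is already a core for $S$, and for $S^{1/b^2}$ when $S=\bK_i^{\pm1}$.

Now let $S=\sum X^{v_k}=e^{2\pi b\sigma}$ be one of the $\be_i$ or $\bff_i$. Let $\cD_S$ be the span of the vectors $g(\sigma)w$, where $w\in\cW$ and $g(s)=e^{-s^2+\zeta s}$, $\zeta\in\C$. Then $S\cD_S=\cD_S$. The operator $(1+S^{1/b^2})e^{-\sigma^2}$ is bounded with dense range, so $\cD_S$ is a core for $S^{1/b^2}$. It suffices to prove that $\bU_\fq$ preserves $\cD_S$, for then $\cD_S\subset\cD$.

Call $R=\sum_{k\in I}X^{v+v_k}$ a \emph{block} if $I$ is an interval and, for some $\mu$, the pairing $\omega(v,v_k)$ equals $\mu+1$, $\mu$, $\mu-1$ for $k$ before, in, and after $I$ respectively. We claim that a block preserves $\cD_S$.

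Write $\sum_{k\in I}X^{v_k}=e^{2\pi b\eta}$ by Lemma \ref{chain}. Conjugation by $W(tv)$ sends $\eta$ to $\eta-\mu t$, so $\hat v$ and $\eta$ satisfy the Weyl relations. As for any such pair, the closure $\rho$ of $\hat v+\eta$ is self-adjoint, $e^{2\pi\bi t\rho}$ is a multiple of $e^{2\pi\bi t\eta}W(tv)$, and $e^{2\pi b\rho}\supset q^{-\mu}e^{2\pi b\hat v}e^{2\pi b\eta}$. Thus $e^{2\pi b\rho}=R$ on $\cW$. Likewise $\eta$ satisfies the Weyl relations with each $\hat v_k$, $k\notin I$: conjugation by $e^{2\pi\bi t\eta}$ shifts $\hat v_k$ by $+t$ if $k$ is before $I$, and by $-t$ if $k$ is after $I$. So conjugation by $e^{2\pi\bi t\rho}$ shifts $\eta$ and all these $\hat v_k$ by $-\mu t$, and therefore does the same to $\sigma$. Hence
\[
e^{2\pi\bi t\rho}g(\sigma)w=g(\sigma-\mu t)\,e^{2\pi\bi t\rho}w.
\]
The right side continues analytically to $-b\le\operatorname{Im}t\le0$. At $t=-\bi b$ we obtain $Rg(\sigma)w=g(\sigma+\bi b\mu)Rw\in\cD_S$, which proves the claim.

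Call $X^v$ a \emph{step} if the sequence $\omega(v,v_k)$ is constant, or is constant except for one drop by $1$. Then $X^vS$ is a linear combination of at most two blocks, so $X^v\cD_S=X^vS\cD_S\subset\cD_S$.

It remains to see that every generator other than $S$ is a sum of steps and blocks. For $\bK_j^{\pm1}$ the pairing is constant. If $S=\be_i$, the terms of $\be_j$ with $j\neq i$ are steps by \eqref{form}. The same holds for $S=\bff_i$ and the terms of $\bff_j$, by the mirror symmetry. Finally consider $\be_i$ and $\bff_j$, one of which is $S$. By \eqref{xy}, all but two terms of the other one have constant pairing with the chain. If $i=j$, the two exceptions are the terms on levels $1$ and $n$, and they are steps. If $i\ne j$, they are on levels $m$ and $m+1$, where $m\equiv i-j$. By \eqref{sums} we may put $v=y_{jm}-x_{i,m+1}=y_{j,m+1}-x_{im}$. Then
\[
\omega(v,x_{ik})=\eu{i,j}+\one_{k<m}-\one_{k>m+1},\qquad \omega(-v,y_{jl})=-\eu{i,j}+\one_{l>m+1}-\one_{l<m}.
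\]
So the two exceptional terms form a block, with the vector $v$ if $S=\be_i$, and with $-v$ if $S=\bff_j$.
\end{proof}

\subsection{Proof of the Main Theorem}

The proof of Theorem \ref{embed} applies equally to $\til q$. A tensor product of injective linear maps is injective, so we obtain the embedding
\[
\bU_\fq\otimes\bU_{\til\fq}\hookrightarrow\T_\fq\otimes\T_{\til\fq}=\T^N_{\fq\til\fq}.
\]
For each $\lambda\in P_\R^+$, it defines a representation on the dense subspace $\cD\subset L^2(\R^N)$. By Corollary \ref{positive} and Proposition \ref{core}, the closure of each generator $S$ on $\cD$ is positive and self-adjoint, and the closure of $\til S$ is $S^{1/b^2}$. These are the properties (i) and (ii). Irreducibility is Theorem \ref{irred}. \qed

\section{Future perspectives}\label{sec:future}

We close with two questions that are not needed above.

(1) The formulas \eqref{gens} make sense for the color $0$ as well, and the rotation of the cylinder permutes all $n$ colors. We expect our torus to be related to the seed of \cite{SS} by mutations. It would be useful to describe this rotation in the cluster language.

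(2) Lemma \ref{degen} holds for any quantum torus and makes no reference to type $A$. To prove irreducibility in other types, it would be enough to find a sequence of chains along which the root vectors degenerate to monomials spanning the lattice modulo its radical.

\end{document}
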